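\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\HFKa{\widehat{\mathrm{HFK}}}
\newcommand\HF{\mathrm{HF}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\con}{con}

\begin{document}
\title{Conway spheres, degree one maps, and the rank of knot Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a degree one map from the exterior of a Montesinos knot to the exterior of any other knot cannot increase the rank of knot Floer homology. This answers a question of Juh\'asz and Marengon for all Montesinos knots. The main ingredient is an inequality for arbitrary knots: if a two-string tangle is replaced by the rational tangle with the same fraction, the rank drops by at least the same factor as the determinant. We also obtain a rank inequality for symmetric unions.
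\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Knot Floer homology~\cite{OSKnots,Rasmussen} assigns to a knot $K\subset S^3$ a bigraded vector space $\HFKa(K)$ over $\Z/2\Z$, whose graded Euler characteristic is the Alexander polynomial $\Delta_K$. Let $\rk(K)$ denote its total dimension. When the group of a knot $K_1$ surjects onto the group of a knot $K_2$, the polynomial $\Delta_{K_2}$ divides $\Delta_{K_1}$. Karakurt and Lidman~\cite{KL} conjectured that in this situation
\begin{equation}
  \label{eq:Conjecture}
  \rk(K_1)\geq \rk(K_2).
\end{equation}
Juh\'asz and Marengon~\cite{JM} asked whether this holds when there is a degree one map from the exterior $E(K_1)$ to the exterior $E(K_2)$. (Here and below, maps of exteriors take boundary to boundary, and ``degree one'' means degree $\pm1$.) Such a map is surjective on fundamental groups.

Inequality~\eqref{eq:Conjecture} follows from the divisibility of Alexander polynomials when $\rk(K_2)=\det(K_2)$, for instance when $K_2$ is alternating. Beyond that, it is known for maps that pinch along a torus, such as the map from a satellite knot to its pattern; see the work of Hanselman, Rasmussen and Watson~\cite{HRW} and of Shen~\cite{Shen}. Our main result covers a family of sources, most of them hyperbolic, with no restriction on the target or on the map.

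\begin{thm}
  \label{thm:Main}
  Let $K_1$ be a Montesinos knot, and let $K_2$ be any knot in $S^3$. If there is a degree one map $E(K_1)\to E(K_2)$, then $\rk(K_1)\geq\rk(K_2)$.
\end{thm}

We do not settle the question for arbitrary $K_1$, nor do we treat all epimorphisms out of the group of a Montesinos knot.

\subsection{Pinching a tangle}

Theorem~\ref{thm:Main} rests on an inequality that holds for all knots. Suppose that a sphere meets a knot $K$ transversely in four points, cutting it into two tangles $T$ and $T'$. Conway~\cite{Conway} associates to $T'$ a formal fraction, made from the signed determinants of its numerator and denominator closures. Let $d(T')$ be the greatest common divisor of these two integers. Reducing the fraction to lowest terms specifies a rational tangle $Q$, and we call $T\cup Q$ the \emph{pinch of $K$ along $T'$}. Krebes~\cite{Krebes} observed that $d(T')$ divides $\det(K)$; the quotient is the determinant of the pinch. This has the following counterpart in knot Floer homology.

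\begin{thm}
  \label{thm:Pinch}
  Let $K=T\cup T'$ be a knot, and let $K'$ be its pinch along $T'$. Then $K'$ is a knot, and
  \[ \det(K)=d(T')\cdot\det(K'),\qquad \rk(K)\geq d(T')\cdot\rk(K'). \]
  In particular, pinching does not increase the ratio $\rk/\det$.
\end{thm}

This gives Inequality~\eqref{eq:Conjecture} for every degree one map that collapses a two-string tangle to a trivial one.

\begin{cor}
  \label{cor:Local}
  Let $K_1=T\cup T'$ and $K_2=T\cup Q$ be knots, where $Q$ is a rational tangle. Suppose that there is a map from the exterior of $T'$ to the exterior of $Q$ which is a homeomorphism on the boundary and the identity on the four-holed sphere. Then $\rk(K_1)\geq d(T')\cdot \rk(K_2)$.
\end{cor}

The same method applies to the symmetric unions of Kinoshita and Terasaka~\cite{KT}. Take a diagram of a knot $J$ and its reflection in a vertical line, and join them by a band across the line to get a symmetric diagram of $J\#{-J}$. Choose another arc adjacent to the line, and insert $n$ vertical half twists between that arc and its reflection. Call the result $J_n$. For even $n$, the group of $J_n$ surjects onto the group of $J$; see~\cite{BKN}.

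\begin{thm}
  \label{thm:Union}
  The number $\rk(J_n)$ is a non-decreasing function of $|n|$. In particular, $\rk(J_n)\geq \rk(J)^2$ for all $n$.
\end{thm}

\subsection{Organization}

In Section~\ref{sec:Prelims} we collect the facts we need about knot Floer homology, tangles, and Zibrowius' immersed curves. In Section~\ref{sec:Seminorm} we associate a seminorm to a tangle, and use it to prove Theorem~\ref{thm:Pinch}, Corollary~\ref{cor:Local} and Theorem~\ref{thm:Union}. In Section~\ref{sec:Montesinos} we compare Montesinos knots whose branched double covers are related by a degree one map. Theorem~\ref{thm:Main} is proved in Section~\ref{sec:Proof}.

Theorem~\ref{thm:Pinch} is modelled on the pinching inequality for tori in~\cite{HRW}. The counting of intersections between linear curves that we use was developed by Kotelskiy, Watson and Zibrowius~\cite{KWZ} in their study of thin links. The idea of factoring a map by means of Rong's theorem~\cite{Rong} comes from~\cite{KL}, where it is used to prove rank inequalities for the Heegaard Floer homology of Seifert homology spheres. For a rank inequality of a different kind, comparing a generalized satellite with its companion, see~\cite{BHS}.

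\section{Preliminaries}
\label{sec:Prelims}

\subsection{Knot Floer homology}

We normalize $\Delta_K$ so that it is symmetric and $\Delta_K(1)=1$. Let $\Sigma(K)$ be the branched double cover of $K$, so that $\det(K)=|\Delta_K(-1)|=|H_1(\Sigma(K))|$. The $\delta$-grading on $\HFKa(K)$ is the difference of the Alexander and Maslov gradings, and $K$ is \emph{thin} if $\HFKa(K)$ lies in a single $\delta$-grading. We use the following properties.

\begin{enumerate}[label=(H-\arabic*),ref=(H-\arabic*)]
\item \label{H:Euler}
  The number $\rk(K)$ is odd, and it is at least the sum of the absolute values of the coefficients of $\Delta_K$. Hence $\rk(K)\geq\det(K)$, with equality exactly when all occupied $\delta$-gradings have the same parity. Alternating knots are thin~\cite{OSAlt}.
\item \label{H:Mutation}
  The number $\rk(K)$ is multiplicative under connected sum and unchanged by mirroring~\cite{OSKnots}. It is also unchanged by Conway mutation~\cite{ZibSym}.
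\item \label{H:Width}
  If $K$ is a Montesinos knot, then $\HFKa(K)$ lies in two adjacent $\delta$-gradings. Indeed, $K$ has a diagram that is alternating after at most one crossing change~\cite{AK}, and the Kauffman states of such a diagram, which generate a complex for $\HFKa(K)$, occupy two adjacent $\delta$-gradings~\cite{OSAlt,Lowrance}.
\item \label{H:Thin}
  If $K$ is thin, then its knot Floer complex is a sum of a staircase with unit steps and unit squares~\cite{Petkova}. Consequently
  \[ \pm\Delta_K(-t)=\sum_{|i|\leq|\tau(K)|}t^i+(t+2+t^{-1})\,W(t), \]
  where $W$ is symmetric with non-negative integer coefficients.
\end{enumerate}

\subsection{Tangles}

A \emph{tangle} is a pair of disjoint arcs, properly embedded in a ball. All our tangles lie on one side or the other of a fixed sphere $S\subset S^3$, and end on four fixed points. Identify the complement $S^\circ$ of these points with the quotient of $\R^2\setminus\Z^2$ by the group generated by the half turns about lattice points. The translations in this group form the lattice $2\Z^2$. For $x,y\in\R^2$, write $x\wedge y$ for their determinant.

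A \emph{slope} is a primitive vector $v\in\Z^2$, up to sign. The lines parallel to $v$ that miss $\Z^2$ project to a simple closed curve $c_v\subset S^\circ$. Let $Q_v$ be the rational tangle in which $c_v$ bounds a disk separating the two strands. The curve $c_v$ divides the four points into two pairs. This identifies the three non-zero classes in $(\Z/2\Z)^2$ with the three ways of pairing the points. A tangle $T$ also pairs its endpoints, so it determines such a class $\con(T)$. The union $T\cup T'$ is a knot if and only if $\con(T)\neq\con(T')$.

The branched double cover $M_T$ of a tangle $T$ is a rational homology solid torus, with boundary $\R^2/2\Z^2$. Let $r(T)$ be its rational longitude, that is, the unique slope whose class in $H_1(M_T)$ is torsion. In these terms, Conway's formal fraction~\cite{Conway,Krebes} is a vector $D_T=d(T)\cdot r(T)$, defined up to sign, with the following properties:
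\begin{equation}
  \label{eq:Det}
  D_{Q_v}=v,\qquad \det(T\cup T')=|D_T\wedge D_{T'}|.
\end{equation}
Since knots have odd determinant, $D_T\wedge v$ is odd whenever $v\not\equiv\con(T)$. It follows that $d(T)$ is odd and
\begin{equation}
  \label{eq:Parity}
  r(T)\equiv\con(T)\pmod 2.
\end{equation}
The pinch of $T\cup T'$ along $T'$ is $T\cup Q_{r(T')}$.

\subsection{Immersed curves}

Zibrowius~\cite{ZibPec,ZibSym} associates to a tangle $T$ a finite collection $\Gamma(T)$ of closed immersed curves in $S^\circ$, each with a local system. The Floer homology $\HF$ of two such collections is the direct sum of the Floer homologies of pairs of components. For two components that are not parallel, its dimension is their minimal intersection number, multiplied by the ranks of their local systems. We need the following properties; see also the summary in~\cite{KWZ}.

\begin{enumerate}[label=(Z-\arabic*),ref=(Z-\arabic*)]
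\item \label{Z:Rational}
  $\Gamma(Q_v)$ is the curve $c_v$ with the trivial local system of rank one~\cite{ZibPec}.
\item \label{Z:Pairing}
  If $K=T\cup T'$ is a knot, then $\dim\HF(\Gamma(T),\Gamma(T'))=2\rk(K)$~\cite{ZibPec}.
\item \label{Z:Linear}
  Each component $\gamma$ of $\Gamma(T)$ has a slope $v$, in the following sense: for every $\epsilon>0$, it has a representative whose lifts to $\R^2\setminus\Z^2$ have all their tangent lines within angle $\epsilon$ of $v$. Moreover, $\gamma$ is either \emph{rational}, meaning that its underlying curve is $c_v$, or \emph{special}. A special curve of slope $v$ is disjoint from $c_v$ and not parallel to it, so $\HF(\gamma,c_v)=0$~\cite{ZibSym}.
\item \label{Z:Null}
  Each component of $\Gamma(T)$ is null-homologous in the exterior of $T$. This expresses the fact that $\Gamma(T)$ carries a multivariable Alexander grading~\cite[Section~6]{ZibPec}.
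\end{enumerate}

\section{The seminorm of a tangle}
\label{sec:Seminorm}

We begin by replacing each curve with a vector. The following count is standard in this theory (compare~\cite{KWZ}); we include it to fix the normalization.

\begin{lemma}
  \label{lem:Vectors}
  To each curve $\gamma$ as in~\ref{Z:Linear}, with its local system, one can assign a non-zero multiple $u_\gamma$ of its slope, so that $u_{c_v}=v$ and
  \[ \dim\HF(\gamma,\gamma')=2\,|u_\gamma\wedge u_{\gamma'}| \]
  whenever $\gamma$ and $\gamma'$ have different slopes.
\end{lemma}

\begin{proof}
  Let $\gamma$ have slope $v$, and choose a representative as in~\ref{Z:Linear}. The deck transformation given by going once around $\gamma$ preserves a lift together with its orientation. It is therefore a translation, by a vector of $2\Z^2$ within angle $\epsilon$ of $v$. Up to sign, this vector depends only on the homotopy class of $\gamma$. Since $\epsilon$ is arbitrary, it equals $\pm 2mv$ for some integer $m\geq1$. Let $u_\gamma=m\ell v$, where $\ell$ is the rank of the local system. For $c_v$ we have $m=\ell=1$.

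  Now let $\gamma'$ have slope $v'\neq v$, with corresponding integers $m'$ and $\ell'$. Take $\epsilon$ so small that the two cones of tangent lines are disjoint. A lift of $\gamma$ and a lift of $\gamma'$ cannot meet twice, since the chord joining two intersection points would lie in both cones. So there are no bigons, and the curves intersect minimally.

  In the torus $\R^2/2\Z^2$, the curve $\gamma$ has two lifts, in the homology classes $\pm mv$, and $\gamma'$ has two lifts, in the classes $\pm m'v'$. For each of the four pairs of lifts, all intersection points have the same sign. The torus thus contains $4mm'|v\wedge v'|$ intersection points, and $S^\circ$ contains half as many. Multiplying by $\ell\ell'$ gives the formula.
\end{proof}

\begin{defn}
  The \emph{seminorm of a tangle} $T$ is the function on $\R^2$ given by
  \[ N_T(x)=\sum_{\gamma\in\Gamma(T)}|u_\gamma\wedge x|. \]
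\end{defn}

This seminorm computes the ranks of all the rational closures of $T$ that are knots.

\begin{prop}
  \label{prop:Closures}
  If $T\cup Q_v$ is a knot, then $\rk(T\cup Q_v)=N_T(v)$.
\end{prop}

\begin{proof}
  By~\ref{Z:Rational}, \ref{Z:Pairing} and Lemma~\ref{lem:Vectors}, it suffices to show that the components of $\Gamma(T)$ of slope $v$ have vanishing Floer homology with $c_v$. For special components this is part of~\ref{Z:Linear}.

  There are no rational components of slope $v$. Indeed, since $T\cup Q_v$ is a knot, the two points on one side of $c_v$ lie on different strands of $T$. The first homology of the exterior of $T$ is freely generated by the meridians $\mu$ and $\mu'$ of the two strands, and $c_v$ represents $\pm\mu\pm\mu'\neq0$. By~\ref{Z:Null}, it is not a component of $\Gamma(T)$.
\end{proof}

\begin{prop}
  \label{prop:LowerBound}
  For every tangle $T$ and every $x\in\R^2$, we have $N_T(x)\geq|D_T\wedge x|$.
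\end{prop}

\begin{proof}
  If $v$ is a slope with $v\not\equiv\con(T)$, then Proposition~\ref{prop:Closures}, \ref{H:Euler} and Equation~\eqref{eq:Det} give
  \[ N_T(v)=\rk(T\cup Q_v)\geq\det(T\cup Q_v)=|D_T\wedge v|. \]
  The real multiples of such slopes are dense in $\R^2$. Both sides of the inequality are continuous and homogeneous of degree one, so it holds everywhere.
\end{proof}

We can now prove the inequality for pinches. The point is to apply Proposition~\ref{prop:LowerBound} for one tangle at the vectors belonging to the other.

\begin{proof}[Proof of Theorem~\ref{thm:Pinch}]
  Write $r=r(T')$ and $d=d(T')$, so that $K'=T\cup Q_r$. By Equation~\eqref{eq:Parity}, the tangles $Q_r$ and $T'$ pair the four points in the same way. Hence $K'$ is a knot. The statement about determinants follows from Equation~\eqref{eq:Det}.

  Apply~\ref{Z:Pairing}, and discard the contributions from pairs of components with equal slopes. Lemma~\ref{lem:Vectors} gives
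  \[ \rk(K)\geq\sum_{\gamma\in\Gamma(T)}\ \sum_{\gamma'\in\Gamma(T')}|u_\gamma\wedge u_{\gamma'}|=\sum_{\gamma\in\Gamma(T)}N_{T'}(u_\gamma). \]
  By Proposition~\ref{prop:LowerBound}, the right hand side is at least
  \[ \sum_{\gamma\in\Gamma(T)}|D_{T'}\wedge u_\gamma|=d\cdot N_T(r). \]
  Finally, $N_T(r)=\rk(K')$ by Proposition~\ref{prop:Closures}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Local}]
  The given map takes meridians to meridians. It therefore lifts to the double covers of the exteriors, and the lift extends to a map $M_{T'}\to M_Q$ that preserves slopes on the boundary. The slope $r(T')$ is torsion in $H_1(M_{T'})$, so it is also torsion in $H_1(M_Q)$. Thus $Q=Q_{r(T')}$, and $K_2$ is the pinch of $K_1$ along $T'$. Now apply Theorem~\ref{thm:Pinch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Union}]
  Let $R$ be the tangle complementary to the twist region. Choose coordinates so that $J_n=R\cup Q_{(n,1)}$, and so that $Q_{(1,0)}$ consists of two horizontal arcs crossing the line of symmetry. The link $R\cup Q_{(1,0)}$ is the double of a tangle, so it has two components. Hence $\con(R)=(1,0)$, every $J_n$ is a knot, and $\rk(J_n)=N_R(n,1)$ by Proposition~\ref{prop:Closures}.

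  This is a convex function of $n$. It is also even, since $J_{-n}$ is the mirror of $J_n$. So it is non-decreasing in $|n|$. Its value at $n=0$ is $\rk(J\#{-J})=\rk(J)^2$.
\end{proof}

\section{Montesinos knots}
\label{sec:Montesinos}

For $x_i=\beta_i/\alpha_i\in\Q$ in lowest terms, let $M(x_1,\dots,x_n)$ be the numerator closure of the sum $Q(x_1)+\dots+Q(x_n)$ of the rational tangles with these fractions. A \emph{Montesinos knot} is a knot of this form. We recall the relevant three-manifold topology; see~\cite[Chapter~12]{BZ} and~\cite{Scott}.

\begin{enumerate}[label=(M-\arabic*),ref=(M-\arabic*)]
\item \label{M:Cover}
  The branched double cover of $M(x_1,\dots,x_n)$ is the Seifert fibered space over $S^2$ with unnormalized invariants $x_1,\dots,x_n$. The covering involution reverses the orientation of the fibers. The sphere around the first $k$ tangles lifts to a vertical torus. Since Conway's fraction is additive, the pinch along $Q(x_1)+\dots+Q(x_k)$ is $M(x_1+\dots+x_k,x_{k+1},\dots,x_n)$.
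\item \label{M:Unique}
  Let $Y$ be a closed, orientable Seifert fibered space with $\pi_1(Y)$ infinite and $H_1(Y)$ of odd order. Then $Y$ is aspherical, its base is a sphere, and its Seifert fibration is unique up to isomorphism. The class of a regular fiber generates the center of $\pi_1(Y)$. The quotient by the center is the orbifold group of the base.
\item \label{M:Branch}
  A knot whose branched double cover is Seifert fibered is a Montesinos knot or a torus knot. This follows from the orbifold theorem~\cite{BP} and Dunbar's classification~\cite{Dunbar}. A knot whose branched double cover is a connected sum of lens spaces is a connected sum of two-bridge knots~\cite{HR,KimTollefson}.
\end{enumerate}

\subsection{Vertical pinches}

Let $Y$ be as in~\ref{M:Unique}. A \emph{vertical pinch} of $Y$ is a map that collapses a submanifold $W$, bounded by a vertical torus, onto a solid torus, and is a homeomorphism outside the interior of $W$. Rong~\cite{Rong} proved that a degree one map between closed aspherical Seifert fibered spaces is homotopic to a composition of vertical pinches, followed by a homeomorphism.

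\begin{prop}
  \label{prop:Aspherical}
  Let $K_1$ and $K_2$ be Montesinos knots whose branched double covers have infinite fundamental group. If there is a degree one map $\Sigma(K_1)\to\Sigma(K_2)$, then
  \[ \frac{\rk(K_1)}{\det(K_1)}\geq\frac{\rk(K_2)}{\det(K_2)}\qquad\text{and}\qquad\rk(K_1)\geq\rk(K_2). \]
\end{prop}

\begin{proof}
  Observe first that if $K$ is a Montesinos knot and $Y=\Sigma(K)$ has infinite fundamental group, then $\rk(K)$ depends only on $Y$. Indeed, by~\ref{M:Unique}, the manifold $Y$ determines the sum $\sum x_i$ and the unordered list of non-zero classes $x_i\in\Q/\Z$, up to one overall sign. Moving integer twists from one tangle to another is an isotopy. Exchanging two adjacent rational tangles is a mutation, and changing all signs is mirroring. By~\ref{H:Mutation}, none of these operations changes the rank. We write $\rk(Y)$ for the common value.

  By Rong's theorem, there is a sequence of vertical pinches
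  \[ \Sigma(K_1)=Y_0\to Y_1\to\dots\to Y_m\cong\Sigma(K_2). \]
  Degree one maps are surjective on fundamental groups, so each $Y_j$ has infinite fundamental group and first homology of odd order.

  Suppose inductively that $Y_j$ is the branched double cover of a Montesinos knot. Let $W\subset Y_j$ be the submanifold collapsed by the next pinch. Its boundary lies over a simple closed curve in the base sphere. Listing first the Seifert invariants that belong to $W$, we can write $Y_j=\Sigma(K)$ with $K=M(x_1,\dots,x_n)$, so that $W$ is the branched double cover of $T'=Q(x_1)+\dots+Q(x_k)$.

  The rational longitude of $W$ maps to a torsion class in the homology of the solid torus, so it maps to the meridian. Hence $Y_{j+1}$ is the branched double cover of the pinch of $K$ along $T'$. This is again a Montesinos knot, by~\ref{M:Cover}. Theorem~\ref{thm:Pinch} now gives
  \[ |H_1(Y_j)|=d(T')\cdot|H_1(Y_{j+1})|,\qquad \rk(Y_j)\geq d(T')\cdot\rk(Y_{j+1}). \]
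  Combining these relations for $j=0,\dots,m-1$ proves both inequalities.
\end{proof}

\subsection{Finite fundamental groups}

Rong's theorem does not apply when the target is a spherical space form. In that case only three knots need attention. We use the following values from the tables~\cite{BG}:
\[
\begin{array}{c|cccc}
  \beta/\alpha & 1/3 & 1/5 & 2/5 & 3/5\\ \hline
  M(-1/2,1/3,\beta/\alpha) & 8_{19}=T_{3,4} & 10_{124}=T_{3,5} & 9_{42} & 9_{43}\\
  \det & 3&1&7&13\\
  \rk & 5&7&9&13
\end{array}
\]

\begin{lemma}
  \label{lem:Three}
  Let $K$ be a knot with $\pi_1(\Sigma(K))$ finite and $\rk(K)>\det(K)$. Then $K$ is $8_{19}$, $10_{124}$ or $9_{42}$, up to mirroring.
\end{lemma}

\begin{proof}
  By geometrization, $\Sigma(K)$ is a spherical space form, and hence Seifert fibered. It is not $S^3$ or a lens space, since two-bridge knots are alternating. Because $H_1(\Sigma(K))$ has odd order, the exceptional fibers have multiplicities $(2,3,3)$ or $(2,3,5)$. The only torus knots with such covers are $T_{3,4}$ and $T_{3,5}$, which are Montesinos knots. So by~\ref{M:Branch}, up to mirroring,
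  \[ K=M(-1/2,1/3,\beta/\alpha)\qquad\text{with }\alpha\in\{3,5\}. \]

  Let $P=Q(-1/2)+Q(1/3)$. Choose coordinates so that $M(-1/2,1/3,b/a)$ is $P\cup Q_{(b,a)}$. This link has determinant $|6b-a|$, and it is a knot exactly when $a$ is odd. By Proposition~\ref{prop:Closures}, the equality
  \begin{equation}
    \label{eq:Equality}
    N_P(b,a)=|6b-a|
  \end{equation}
  holds at $(b,1)$ for every integer $b$, since those knots are two-bridge or trivial. By the table, it also holds at $(3,5)$.

  If Equation~\eqref{eq:Equality} holds at two vectors where $6b-a$ has the same sign, then it holds on the cone that they span. This follows from the triangle inequality for $N_P$ and Proposition~\ref{prop:LowerBound}. So it holds whenever $a>0$ and either $b/a\leq0$ or $b/a\geq3/5$. Since $\rk(K)>\det(K)$, we conclude that $0<\beta/\alpha<3/5$. This leaves the fractions $1/3$, $1/5$ and $2/5$.
\end{proof}

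\begin{lemma}
  \label{lem:Exceptional}
  Let $K_2$ be $8_{19}$, $10_{124}$ or $9_{42}$. If $K_1$ is a Montesinos knot and $\Delta_{K_2}$ divides $\Delta_{K_1}$, then $\rk(K_1)\geq\rk(K_2)$.
\end{lemma}

\begin{proof}
  Write $s_a=t^a+t^{-a}$. By~\ref{H:Euler} and our normalization, if $\rk(K_1)\leq5$ then $\Delta_{K_1}$ is one of
  \begin{equation}
    \label{eq:Short}
    1,\qquad s_a-1,\qquad 3-s_a,\qquad 1+s_a-s_b,
  \end{equation}
  for some $a,b>0$. If $\rk(K_1)\leq3$, only the first two can occur. We suppose that $\rk(K_1)<\rk(K_2)$, and consider the three knots in turn. Recall that ranks are odd.

  {\bf Case 1: $K_2=8_{19}$.} Here $\rk(K_1)\leq3$, and $\Delta_{K_1}$ vanishes at both $e^{\pi i/3}$ and $e^{\pi i/6}$. So $\Delta_{K_1}=s_a-1$. The first root forces $a$ to be odd, and the second forces $a$ to be even. This is a contradiction.

  {\bf Case 2: $K_2=10_{124}$.} Here $\rk(K_1)\leq5$, and $\Delta_{K_1}$ vanishes at $e^{2\pi i/15}$. At this point each $s_a$ is one of the eight numbers $2\cos(2\pi j/15)$ with $0\leq j\leq7$. To two decimal places, these are
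  \[ 2,\quad 1.83,\quad 1.34,\quad 0.62,\quad -0.21,\quad -1,\quad -1.62,\quad -1.96. \]
  None of them is $1$ or $3$, and no two differ by $1$. So none of the polynomials in~\eqref{eq:Short} vanishes there, a contradiction.

  {\bf Case 3: $K_2=9_{42}$.} Here $\rk(K_1)\leq7$, and $7$ divides $\det(K_1)$. Thus $\rk(K_1)=\det(K_1)=7$. By~\ref{H:Euler} and~\ref{H:Width}, the knot $K_1$ is thin. In~\ref{H:Thin} we then have $7=2|\tau(K_1)|+1+4W(1)$. So either $|\tau(K_1)|=3$ and $W=0$, or $|\tau(K_1)|=1$ and $W=1$. Accordingly, $\Delta_{K_1}$ is
  \[ s_3-s_2+s_1-1\qquad\text{or}\qquad 2s_1-3. \]
  Neither polynomial has a positive real root. On the other hand, $\Delta_{K_2}=-s_2+2s_1-1$ takes the values $1$ at $t=1$ and $-1/4$ at $t=2$. So it has a positive real root, and it cannot divide $\Delta_{K_1}$.
\end{proof}

\subsection{Maps that kill the fiber}

The last possibility to consider is that the map sends the regular fiber to the identity.

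\begin{lemma}
  \label{lem:Killed}
  Let $Y_1$ be as in~\ref{M:Unique}, and let $F\colon Y_1\to Y_2$ be a degree one map to a closed orientable three-manifold. If $F_*$ kills the class of the regular fiber, then $Y_2$ is $S^3$ or a connected sum of lens spaces.
\end{lemma}

\begin{proof}
  The surjection $F_*$ factors through the orbifold group $\Lambda$ of the base of $Y_1$. Since the base is a sphere, $\Lambda$ is generated by elements of finite order.

  Let $Y$ be a prime summand of $Y_2$, and let $G=\pi_1(Y)$. Collapsing the other summands gives a degree one map $Y_1\to Y$. So $G$ is a quotient of $\Lambda$, and $H_1(Y)$ has odd order. If $G$ were infinite, then $Y$ would be aspherical and $G$ would be torsion-free, which is impossible. Hence $G$ is finite and $Y$ is a spherical space form.

  The fundamental class of $Y$ generates $H_3(G;\Z)\cong\Z/|G|\Z$. Since $Y_1\to Y$ has degree one, this class is in the image of $H_3(\Lambda;\Z)$. The group $\Lambda$ acts cocompactly on the plane, freely away from a discrete set of points with finite cyclic stabilizers. So $H_3(\Lambda;\Z)$ is generated by the images of the third homology groups of these stabilizers; see~\cite[Chapter~VII]{Brown}. It follows that $H_3(G;\Z)$ is generated by the images of the groups $H_3(C;\Z)\cong\Z/|C|\Z$, where $C$ ranges over the cyclic subgroups of $G$.

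  Suppose that $G$ is not cyclic. Its abelianization has odd order, so it is of tetrahedral or icosahedral type. Its Sylow $2$-subgroup is then the quaternion group of order $8$. Thus $8$ divides $|G|$, but does not divide the order of any cyclic subgroup. This contradicts the previous paragraph. So $G$ is cyclic, and $Y$ is a lens space or $S^3$.
\end{proof}

\section{Degree one maps of knot exteriors}
\label{sec:Proof}

It remains to pass from exteriors to branched covers, and to combine the three cases of Section~\ref{sec:Montesinos}.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
  Let $f\colon E(K_1)\to E(K_2)$ have degree one. Then $f_*$ is surjective, so $\Delta_{K_2}$ divides $\Delta_{K_1}$. If $\rk(K_2)=\det(K_2)$, then
  \[ \rk(K_1)\geq\det(K_1)\geq\det(K_2)=\rk(K_2). \]
  We therefore assume that $\rk(K_2)>\det(K_2)$. In particular, $K_2$ is non-trivial.

  The restriction of $f$ to the boundary has degree one, so after a homotopy it is a homeomorphism. It takes the longitude to the longitude, since these are the slopes that are null-homologous in the exteriors. So it takes the meridian of $K_1$ to a slope $1/k$. Filling both sides gives a degree one map from $S^3$ to the $1/k$-surgery on $K_2$, which must then be simply connected. By Property~P~\cite{KM}, we have $k=0$. Thus $f$ preserves meridians, and it induces a degree one map
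  \[ F\colon\Sigma(K_1)\to\Sigma(K_2) \]
  that commutes with the covering involutions.

  If $\pi_1(\Sigma(K_2))$ is finite, the theorem follows from Lemmas~\ref{lem:Three} and~\ref{lem:Exceptional}. Suppose that it is infinite. Then $\pi_1(\Sigma(K_1))$ is infinite as well, so $\Sigma(K_1)$ is as in~\ref{M:Unique}. Let $h$ be the class of its regular fiber.

  If $F_*(h)$ were trivial, then by Lemma~\ref{lem:Killed} and~\ref{M:Branch}, the knot $K_2$ would be a connected sum of two-bridge knots. It would be alternating, contrary to the assumption that $\rk(K_2)>\det(K_2)$. So $F_*(h)$ is non-trivial, and it is central because $F_*$ is surjective.

  A group with non-trivial center is not a non-trivial free product. Hence the rational homology sphere $\Sigma(K_2)$ is irreducible. Having infinite fundamental group, it is aspherical, and $F_*(h)$ has infinite order. By the Seifert fibered space theorem~\cite{CJ,Gabai}, the manifold $\Sigma(K_2)$ is Seifert fibered. By~\ref{M:Branch}, the knot $K_2$ is a Montesinos knot or a torus knot.

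  We rule out torus knots. The covering involution of $\Sigma(K_1)$ sends $h$ to $h^{-1}$, so the covering involution of $\Sigma(K_2)$ sends $F_*(h)$ to its inverse. The branched double cover of $T_{p,q}$ is the link of the singularity $x^2+y^p+z^q=0$, with covering involution $x\mapsto-x$. This involution commutes with the circle action, so it preserves the class of the oriented regular fiber. By~\ref{M:Unique}, it acts trivially on the center of the fundamental group. If $K_2$ were a torus knot, we would have $F_*(h)=F_*(h)^{-1}$, a contradiction.

  Thus $K_2$ is a Montesinos knot, and Proposition~\ref{prop:Aspherical} completes the proof.
\end{proof}

We end with a family of maps for which the inequality says more than the determinant does.

\begin{example}
  For $x=\beta/\alpha$, consider the tangle $T'=Q(x)+Q(-x)+Q(x)$. Its middle summand is the reflection of each of its neighbors. Folding along the two disks between the summands gives a degree one map onto the exterior of $Q(x)$, and hence a degree one map from the exterior of $M(x,-x,x,x_2,\dots,x_n)$ to the exterior of $M(x,x_2,\dots,x_n)$, whenever these are knots. The formal fraction of $T'$ is $\alpha^2\beta/\alpha^3$, so $d(T')=\alpha^2$. For pretzel knots, Theorem~\ref{thm:Pinch} gives for instance
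  \[ \rk P(7,-7,7,-3,5)\geq 49\cdot\rk P(7,-3,5). \]
  The knot $P(7,-3,5)$ is non-trivial and has Alexander polynomial $1$. So the determinant gives only the lower bound $49$, while $\rk P(7,-3,5)>1$.
\end{example}

\end{document}
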